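\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{{\backslash}}
\newcommand{\rd}{{/}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Twist coordinates and $\ell$-pregroups]{Twist coordinates and the distributivity of lattice-ordered pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lattice-ordered pregroup is distributive. More generally, a residuated lattice is distributive whenever its left division preserves joins in the numerator and turns meets in the denominator into joins. In the commutative case the second law suffices, and by itself it axiomatizes the semilinear algebras. The proofs study the twist coordinates of an element over the negative cone by means of positive idempotents. It follows that the equational theory of lattice-ordered pregroups is decidable, and in fact coNP-complete. We also represent these algebras as twist structures over their negative cones, which gives a categorical equivalence.
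\end{abstract}

\maketitle

\section*{Introduction}

The lattice reduct of a lattice-ordered group is always distributive. Pregroups, which Lambek \cite{Lam} used as a model of grammar, generalize partially ordered groups by replacing the inverse with a left and a right adjoint. Those whose order is a lattice are called \textbf{$\ell$-pregroups}. They form a variety of involutive residuated lattices that contains the lattice-ordered groups and the algebra $\m F(\Z)$ of finite-to-one order-preserving maps on the integers. Whether all of them are distributive is a long-standing problem (see \cite{GJ12,GJKP}). In this paper we show that they are.

To our knowledge, the best previous results are the theorem of Galatos and Jipsen \cite{GJ12} that periodic $\ell$-pregroups are distributive, and the theorem of Galatos, Jipsen, Kinyon and P\v{r}enosil \cite{GJKP} that all $\ell$-pregroups are semidistributive. Meanwhile the structure theory has been developed with distributivity as a hypothesis. This is so for the Holland-style embedding theorem of Galatos and Hor\v{c}\'{\i}k \cite{GH} and for the generation and decidability theorems of Galatos and Gallardo \cite{GG}.

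The problem is a special case of a question about the identities
\begin{align}
x\ld(y\jn z)&=x\ld y\jn x\ld z, \tag{J}\label{J}\\
(y\mt z)\ld x&=y\ld x\jn z\ld x, \tag{M}\label{M}
\end{align}
both of which hold in $\ell$-pregroups. Ward and Dilworth \cite{WD} showed that in an integral commutative residuated lattice each of them is equivalent to prelinearity and implies distributivity. Hart, Rafter and Tsinakis \cite{HRT} removed integrality, and Blount and Tsinakis \cite{BT} also removed commutativity. Both extensions assume the identity $(x\jn y)\mt e=(x\mt e)\jn(y\mt e)$, so they presuppose a part of the distributive law. The implications among identities of this kind over a distributive lattice were studied by Fussner and Jipsen \cite{FJ}.

Our approach has parallels with the work of Busaniche, Galatos and Marcos \cite{BGM} on twist structures, a construction that goes back to Kalman \cite{Kal}. They describe an element $x$ of an involutive residuated lattice by the pair $(\n(x),\n({\sim}x))$, where $\n$ is a conucleus, and they read off properties of the algebra, distributivity among them, from these coordinates. Following Sendlewski \cite{Sen}, they use the join of the two coordinates to determine which pairs occur. Their other tool, taken from \cite{GJ20}, is division by a positive idempotent. Analogues of both tools appear below, with $\n(x)=x\mt e$. The representation theorem of \cite{BGM} is not available here, because it requires $\n$ to preserve products and joins. The first requirement fails already in $\Z$, and the second is what we have to prove. Our argument runs in the opposite order. Positive idempotents let us show that the two coordinates always have join $e$, and the twist representation comes at the end.

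Our main result, Theorem~\ref{main}, says that \eqref{J} and \eqref{M} together are equivalent to left prelinearity in every residuated lattice, and hence imply distributivity. Thus an involutive residuated lattice is distributive as soon as its multiplication distributes over meets. This settles the problem for $\ell$-pregroups (Theorem~\ref{pregroups}) and leads to the coNP-completeness of their equational theory. We also show that \eqref{M} alone is enough if the unit is cyclic or the algebra is finite, whereas \eqref{J} alone is not. In the commutative case we determine exactly which combinations of the laws force distributivity, and we obtain simple axiomatizations of the uninorm logics of \cite{MM}.

In the last section we represent every $\ell$-pregroup as a twist structure over its negative cone. This extends to $\ell$-pregroups the equivalence between lattice-ordered groups and their negative cones given in \cite{BCGJT}.

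\section{Preliminaries}

We fix notation and collect some standard facts, for which we refer to \cite{GJKO}.

\subsection{Residuated lattices}

A \textbf{residuated lattice} $\m A=(A,\mt,\jn,\cdot,\ld,\rd,e)$ consists of a lattice and a monoid on the same set, with two divisions such that
\[
xy\le z \iff y\le x\ld z \iff x\le z\rd y.
\]
Multiplication binds more tightly than the divisions, and these more tightly than $\mt$ and $\jn$. We use without comment that multiplication distributes over joins, that $x\le y$ iff $e\le x\ld y$, and that
\begin{gather*}
x(x\ld y)\le y,\qquad e\ld x=x,\qquad x\ld(y\ld z)=yx\ld z,\\
x\ld(y\mt z)=x\ld y\mt x\ld z,\qquad (y\jn z)\ld x=y\ld x\mt z\ld x.
\end{gather*}
The \textbf{mirror image} of a statement is obtained by reversing all products and interchanging $x\ld y$ with $y\rd x$. The unit is \textbf{cyclic} if $xy\le e$ implies $yx\le e$. We call $\m A$ \textbf{integral} if $e$ is its top element, \textbf{distributive} if its lattice reduct is distributive, and \textbf{semilinear} if it is a subdirect product of totally ordered algebras. Along with \eqref{J} and \eqref{M} we consider the condition
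\begin{equation}\tag{P}\label{P}
x(y\mt z)=xy\mt xz \quad\text{and}\quad (y\mt z)x=yx\mt zx.
\end{equation}

\subsection{Involutive residuated lattices and $\ell$-pregroups}

A residuated lattice is \textbf{involutive} if it has a distinguished element $f$ such that the maps ${\sim}x=x\ld f$ and $-x=f\rd x$ are mutually inverse. Unlike \cite{BGM}, we do not require them to be equal. They are dual automorphisms of the lattice, and
\begin{equation}\label{eq:inv}
x\ld y={\sim}((-y)x).
\end{equation}

An \textbf{$\ell$-pregroup} is an algebra $\m P=(P,\mt,\jn,\cdot,{}^\ell,{}^r,e)$ consisting of a lattice and a monoid with order-preserving multiplication, such that
\[
x^\ell x\le e\le xx^\ell \quad\text{and}\quad xx^r\le e\le x^rx.
\]
It is an involutive residuated lattice with $x\ld y=x^ry$, $y\rd x=yx^\ell$ and $f=e$. The maps ${}^\ell$ and ${}^r$ are mutually inverse, and they reverse both the order and products. Since
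\[
z\le xy\iff x^\ell z\le y\iff zy^r\le x,
\]
multiplication on either side has a left adjoint, so $\m P$ satisfies \eqref{P}. The $\ell$-pregroups form a finitely based variety, which we denote by $\mathcal{LP}$.

Given a chain $\Omega$, the order-preserving maps on $\Omega$ that have iterated left and right adjoints of all orders form an $\ell$-pregroup $\m F(\Omega)$, under composition and the pointwise order. For $\Omega=\Z$ these are the finite-to-one order-preserving maps.

\subsection{Twist coordinates and positive idempotents}

From now on $\n(x)=x\mt e$. This map is a conucleus on every residuated lattice $\m A$. Its image, the \textbf{negative cone} $\m A_\n$, is an integral residuated lattice under the operations $\mt,\jn,\cdot,e$ of $\m A$ and the divisions $a\ld_\n b=\n(a\ld b)$ and $b\rd_\n a=\n(b\rd a)$. The \textbf{twist coordinates} of $x\in A$ are the components of
\[
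\phi(x)=(\n(x),\n(x\ld e)).
\]
Note that $\n(x\ld e)=(x\jn e)\ld e$.

A \textbf{positive idempotent} is an element $p$ with $e\le p=p^2$. In that case $p\ld x$ is the largest $u\le x$ with $pu=u$, so $x\mapsto p\ld x$ is a one-sided version of the double-division conucleus of \cite{GJ20,BGM}. Every element $s\ld s$ is a positive idempotent, and so is $a\jn e$ whenever $a^2\le a$. If $p$ and $q$ are positive idempotents then so is $p\mt q$, because $(p\mt q)^2\le p^2\mt q^2$.

\section{Distributive laws}

Throughout this section $\m A$ is an arbitrary residuated lattice.

\subsection{Prelinearity}

We say that $\m A$ is \textbf{left prelinear} if it satisfies
\[
\n(x\ld y)\jn\n(y\ld x)=e.
\]
The first lemma is known (see \cite{BT}), and we include its short proof.

\begin{lem}\label{known}
If $\m A$ is left prelinear, then it is distributive and satisfies \eqref{J} and \eqref{M}.
\end{lem}

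\begin{proof}
Let $a=\n(y\ld z)$ and $b=\n(z\ld y)$. Then $a\jn b=e$, and
\[
(y\jn z)a\le z,\qquad (y\jn z)b\le y,\qquad ya\le y\mt z,\qquad zb\le y\mt z.
\]
For $w=x\mt(y\jn z)$ we get $w=wa\jn wb\le(x\mt z)\jn(x\mt y)$. For $w=x\ld(y\jn z)$ we get $w=wa\jn wb\le x\ld z\jn x\ld y$. For $w=(y\mt z)\ld x$ we get $w=aw\jn bw\le y\ld x\jn z\ld x$. The reverse inequalities always hold.
\end{proof}

To go in the other direction we need information on $\n$. Consider the conditions
\begin{gather}
\n(x)\jn\n(x\ld e)=e, \tag{S}\label{S}\\
e\le x\jn y\ \Longrightarrow\ \n(x)\jn\n(y)=e. \tag{T}\label{T}
\end{gather}
Condition \eqref{S} says that the twist coordinates of every element have join $e$. It is the case $y=e$ of left prelinearity. Condition \eqref{T} says that $\n$ preserves those joins that lie above $e$.

\begin{lem}\label{reduction}
The following hold in $\m A$.
\begin{enumerate}
\item Condition \eqref{S} implies \eqref{T}.
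\item Condition \eqref{T}, together with either \eqref{J} or \eqref{M}, implies left prelinearity.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose that $e\le x\jn y$ and put $z=\n(x\ld e)\mt\n(y\ld e)$. Then $xz\le\n(x)$ and $yz\le\n(y)$, so $z\le(x\jn y)z\le\n(x)\jn\n(y)$. A product of two elements below $e$ lies below their meet. Hence \eqref{S} gives
\[
e=\big(\n(x)\jn\n(x\ld e)\big)\big(\n(y)\jn\n(y\ld e)\big)\le\n(x)\jn\n(y)\jn z=\n(x)\jn\n(y).
\]

For (2) it is enough to show that $e\le x\ld y\jn y\ld x$. Under \eqref{J} we have
\[
e\le(x\jn y)\ld(x\jn y)=(x\jn y)\ld x\jn(x\jn y)\ld y\le y\ld x\jn x\ld y,
\]
and under \eqref{M} we have
\[
e\le(x\mt y)\ld(x\mt y)=x\ld(x\mt y)\jn y\ld(x\mt y)\le x\ld y\jn y\ld x. \qedhere
\]
\end{proof}

\subsection{Positive and negative parts}

In a lattice-ordered group every element is the product of its positive and negative parts, in either order. We will need one of these factorizations and a consequence of the other:
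\begin{gather}
x=(x\jn e)\,\n(x), \tag{F}\label{F}\\
\n(x)\,x\le e\ \Longrightarrow\ x\le e. \tag{Q}\label{Q}
\end{gather}
The inequality $(x\jn e)\n(x)=x\n(x)\jn\n(x)\le x$ always holds. The mirror image of \eqref{F} reads $x=\n(x)x\jn\n(x)$, and so it implies \eqref{Q}.

We write $x^*=x\ld\n(x)$. Since $x^*=x\ld x\mt x\ld e$ and $xx^*x^*\le\n(x)x^*\le xx^*$, every residuated lattice satisfies
\begin{equation}\label{eq:star}
xx^*\le\n(x),\qquad x^*x^*\le x^*,\qquad \n(x^*)=\n(x\ld e)=(x\jn e)\ld e.
\end{equation}
If \eqref{M} holds, then $\n(x)\ld\n(x)=x\ld\n(x)\jn e\ld\n(x)$, and therefore
\begin{equation}\label{eq:cover}
e\le x^*\jn\n(x).
\end{equation}

\begin{lem}\label{FQ}
The following hold in $\m A$.
\begin{enumerate}
\item Condition \eqref{P} implies \eqref{F}, its mirror image, and \eqref{Q}.
\item Condition \eqref{M} implies \eqref{F}.
\item Assume \eqref{M}. If the unit is cyclic, or the mirror image of \eqref{M} holds, or \eqref{J} holds, then \eqref{Q} holds.
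\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $(x\jn e)(x\mt e)=(x\jn e)x\mt(x\jn e)\ge x$, and symmetrically in the other order. For (2), by \eqref{eq:cover} and \eqref{eq:star},
\[
x\le xx^*\jn x\n(x)\le\n(x)\jn x\n(x)=(x\jn e)\n(x).
\]

For (3), suppose that $\n(x)x\le e$. If the unit is cyclic, then $x\n(x)\le e$, and $x\le e$ by \eqref{F}. If the mirror image of \eqref{M} holds, then so does the mirror image of \eqref{F}, and again $x\le e$.

Finally assume \eqref{J}. We have $\n(x)x\le x\mt e=\n(x)$, so \eqref{F} gives
\[
x^2=(x\jn e)\n(x)x\le(x\jn e)\n(x)=x.
\]
In particular $x\ld e\le x^2\ld e$. By \eqref{M} we have $x\le\n(x)\ld e=x\ld e\jn e$, and then by \eqref{J}
\[
e\le x\ld(x\ld e\jn e)=x^2\ld e\jn x\ld e=x^2\ld e.
\]
Thus $x^2\le e$, that is, $x\le x\ld e$. Now \eqref{eq:cover} yields $e\le x\ld e\jn x=x\ld e$, so $x\le e$.
\end{proof}

\begin{lem}\label{disjoint}
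Let $a,b\in A$ satisfy $ab\le e$.
\begin{enumerate}
\item If \eqref{F} holds, then $(a\jn e)\mt b\le e$.
\item If \eqref{Q} holds, then $a\mt(b\jn e)\le e$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x=(a\jn e)\mt b$, then $(x\jn e)\n(x)\le(a\jn e)\n(b)\le ab\jn e=e$. If $x=a\mt(b\jn e)$, then $\n(x)x\le\n(a)(b\jn e)\le ab\jn e=e$.
\end{proof}

\subsection{Two examples}

Neither \eqref{J} nor \eqref{P} implies distributivity by itself, even in finite commutative algebras.

\begin{ex}\label{pentagon}
Let $A=\{0,a,e,b,\top\}$ be the pentagon with $0<a<e<\top$ and $0<b<\top$. The sublattice $B=\{0,a,b,\top\}$ is Boolean, with complementation $\neg$. Let multiplication be the meet on $B$, with $e$ adjoined as identity element. Let $\gamma,\delta\colon A\to B$ be the maps that fix $B$ and satisfy $\gamma(e)=\top$ and $\delta(e)=a$. They are the left and right adjoints of the inclusion. For $x\in B$ and $y,z\in A$ we have
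\[
xy\le z\iff x\mt\gamma(y)\le\delta(z)\iff y\le\neg x\jn\delta(z).
\]
So $\m A$ is a commutative residuated lattice, with $x\ld z=\neg x\jn\delta(z)$ for $x\in B$ and $e\ld z=z$. It satisfies \eqref{J} because $\delta$ preserves joins.
\end{ex}

\begin{ex}\label{null}
Let $K$ be a finite non-distributive lattice with least element $0$. Put $xy=0$ for $x,y\in K$, and adjoin a new top element $e$ as identity. Multiplication by $x\in K$ sends $K$ to $0$ and $e$ to $x$, so it preserves $0$, joins and meets. We obtain a non-distributive commutative residuated lattice that satisfies \eqref{P}.
\end{ex}

\section{The distributivity theorem}

We treat the two laws separately. In each case we divide by a suitable element in order to work with positive idempotents, and then use \eqref{F} and \eqref{Q} to return to the negative cone.

\subsection{The join law}

\begin{thm}\label{joinlaw}
Every residuated lattice that satisfies \eqref{J}, \eqref{F} and \eqref{Q} also satisfies \eqref{T}.
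\end{thm}

\begin{proof}
Suppose that $e\le s$, where $s=x\jn y$. Put
\[
p=s\ld s,\qquad u=s\ld x,\qquad v=s\ld y,\qquad d=\n(u)\jn\n(v).
\]
Since $e\le s$, we have $u\le x$ and $v\le y$. It is therefore enough to prove that $e\le d$.

By \eqref{J}, the positive idempotent $p$ equals $u\jn v$. From $spu\le su\le x$ we get $pu\le u$, and likewise $pv\le v$. As $u\jn e\le p$, condition \eqref{F} gives $u=(u\jn e)\n(u)\le pd$. In the same way $v\le pd$, and hence
\[
e\le p\le pd.
\]
Now let $w=d\ld\n(u)$. Then $w\le pdw\le p\,\n(u)\le pu\le u$. It follows that $\n(w)\le\n(u)\le d$, so
\[
\n(w)w\le dw\le\n(u)\le e.
\]
By \eqref{Q} we get $w\le e$. We have shown that $d\ld\n(u)\le\n(u)$, and by symmetry $d\ld\n(v)\le\n(v)$. A second application of \eqref{J} gives
\[
e\le d\ld d=d\ld\n(u)\jn d\ld\n(v)\le d. \qedhere
\]
\end{proof}

\subsection{The meet law}

Let $\m A$ satisfy \eqref{M}, so that \eqref{eq:cover} and \eqref{F} hold. Fix $x\in A$ and define
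\[
x_0=x,\qquad x_{i+1}=x_i^*,\qquad p_i=x_i\jn e,\qquad r_i=p_i\mt p_{i+1},\qquad d_i=\n(x_i)\jn\n(x_{i+1}).
\]
By \eqref{eq:star}, $d_i$ is the join of the twist coordinates of $x_i$, and
\[
x_ix_{i+1}\le\n(x_i)\le e,\qquad p_i\ld e=\n(x_{i+1}).
\]
For $i\ge1$ we also have $x_i^2\le x_i$. Hence for these indices $x_ip_i=x_i$, and both $p_i$ and $r_i$ are positive idempotents.

\begin{lem}\label{monotone}
For all $i\ge0$ we have $d_{i+1}\le d_i$, $\ r_i\le r_{i+1}$ and $p_i\mt x_{i+1}\le e$.
\end{lem}

\begin{proof}
By \eqref{eq:cover} applied to $x_i$,
\[
\n(x_{i+2})\le\big(x_{i+1}\jn\n(x_i)\big)\n(x_{i+2})\le x_{i+1}x_{i+2}\jn\n(x_i)\le d_i,
\]
which gives $d_{i+1}\le d_i$. By \eqref{eq:cover} applied to $x_{i+1}$,
\[
r_i\le r_i\big(x_{i+2}\jn\n(x_{i+1})\big)\le p_{i+1}x_{i+2}\jn p_i\n(x_{i+1})\le x_{i+2}\jn e=p_{i+2},
\]
which gives $r_i\le r_{i+1}$. The last inequality is an instance of Lemma~\ref{disjoint}(1).
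\end{proof}

\begin{lem}\label{collapse}
If $x_i\mt p_{i+1}\le e$ for some $i\ge1$, then $d_0=e$.
\end{lem}

\begin{proof}
Put $r=r_i$ and let $j\in\{i,i+1\}$. We have $x_j\mt r\le e$, by the hypothesis if $j=i$ and by Lemma~\ref{monotone} if $j=i+1$.

Let $w=p_j\ld r$. From $p_jw\le r$ we get $x_jw\le r$ and $w\le r\le p_j$. The latter gives $x_jw\le x_jp_j=x_j$, so $x_jw\le x_j\mt r\le e$. Lemma~\ref{disjoint}(1), with $a=x_j$ and $b=w$, now yields $w=p_j\mt w\le e$.

Since $r$ is idempotent, \eqref{M} gives
\[
r\le r\ld r=p_i\ld r\jn p_{i+1}\ld r\le e.
\]
So $r=e$. Using \eqref{M} once more, and then Lemma~\ref{monotone}, we obtain
\[
e=r\ld e=p_i\ld e\jn p_{i+1}\ld e=d_{i+1}\le d_0\le e. \qedhere
\]
\end{proof}

\begin{thm}\label{meetlaw}
Let $\m A$ be a residuated lattice that satisfies \eqref{M}. If $\m A$ satisfies \eqref{Q} or the ascending chain condition, then it satisfies \eqref{S}.
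\end{thm}

\begin{proof}
Given $x\in A$, we verify the hypothesis of Lemma~\ref{collapse}. Under \eqref{Q} it holds for $i=1$, by Lemma~\ref{disjoint}(2). Under the ascending chain condition, Lemma~\ref{monotone} provides $i\ge1$ with $r_{i-1}=r_i$, and then
\[
x_i\mt p_{i+1}=x_i\mt r_i=x_i\mt r_{i-1}\le x_i\mt p_{i-1}\le e. \qedhere
\]
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
For a residuated lattice $\m A$ the following are equivalent.
\begin{enumerate}
\item $\m A$ is left prelinear.
\item $\m A$ satisfies \eqref{J} and \eqref{M}.
\item $\m A$ satisfies \eqref{J}, \eqref{F} and \eqref{Q}.
\item $\m A$ satisfies \eqref{M} and \eqref{Q}.
\end{enumerate}
If these conditions hold, then $\m A$ is distributive. They hold in each of the following cases:
\begin{enumerate}
\item[(a)] $\m A$ satisfies \eqref{J} and \eqref{P};
\item[(b)] $\m A$ satisfies \eqref{M} and its mirror image;
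\item[(c)] $\m A$ satisfies \eqref{M} and its unit is cyclic;
\item[(d)] $\m A$ satisfies \eqref{M} and the ascending chain condition.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{known}, (1) implies (2) and distributivity. By Lemma~\ref{FQ}, (2) implies both (3) and (4). By Theorem~\ref{joinlaw} and Lemma~\ref{reduction}, (3) implies (1). By Theorem~\ref{meetlaw} and Lemma~\ref{reduction}, each of (4) and (d) implies (1). Finally, Lemma~\ref{FQ} shows that (a) implies (3), and that each of (b) and (c) implies (4).
\end{proof}

We do not know whether \eqref{M} alone implies distributivity in every residuated lattice. By (c) and (d), a counterexample would have to be infinite and have a non-cyclic unit.

\section{Applications}

\subsection{Involutive residuated lattices and $\ell$-pregroups}

\begin{thm}\label{pregroups}
An involutive residuated lattice satisfies \eqref{P} if and only if it is left prelinear, and in that case it is distributive. In particular, every $\ell$-pregroup is distributive and satisfies $\n(x)\jn\n(x^r)=e$.
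\end{thm}

\begin{proof}
The maps $\sim$ and $-$ are dual lattice automorphisms. Hence, by \eqref{eq:inv}, condition \eqref{M} is equivalent to the first identity in \eqref{P}, and \eqref{J} is equivalent to the second. Now apply Theorem~\ref{main}. Every $\ell$-pregroup is involutive and satisfies \eqref{P}, and in it the stated identity is \eqref{S}.
\end{proof}

Every distributive $\ell$-pregroup embeds in $\m F(\Omega)$ for some chain $\Omega$ \cite{GH}. The variety of distributive $\ell$-pregroups is generated by $\m F(\Z)$ and has a decidable equational theory \cite{GG}. By Theorem~\ref{pregroups}, these results apply to all of $\mathcal{LP}$. We add the complexity of the equational theory, which turns out to be the same as for lattice-ordered groups \cite{GM}.

\begin{thm}
Every $\ell$-pregroup embeds in $\m F(\Omega)$ for some chain $\Omega$. The variety $\mathcal{LP}$ is generated by $\m F(\Z)$, and its equational theory is coNP-complete.
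\end{thm}

\begin{proof}
Only the complexity remains to be proved. A lattice equation holds in $\mathcal{LP}$ iff it holds in all distributive lattices, by Theorem~\ref{pregroups} and because $\Z$ has a two-element sublattice. The latter problem is coNP-hard \cite{HRB}.

We show that failure of an equation $s=t$ in $\m F(\Z)$ is in NP. For $k\in\Z$, let $g^{(k)}$ be the image of $g$ under the $k$th power of the bijection ${}^\ell$. By moving ${}^\ell$ and ${}^r$ inwards we may assume that $s$ and $t$ are built from $e$ and terms $x^{(k)}$, with $x$ a variable, using $\mt$, $\jn$ and multiplication. In $\m F(\Z)$ we have $g^\ell(n)=\min\{m:n\le g(m)\}$ and $g^r(n)=g^\ell(n+1)-1$. Consequently
\begin{equation}\label{eq:shift}
\begin{aligned}
g^{(2k)}(n)=m&\iff g(n-k)+k=m,\\
g^{(2k+1)}(n)=m&\iff g(m-1-k)+k<n\le g(m-k)+k.
\end{aligned}
\end{equation}

To each occurrence $u$ of a subterm we attach integer unknowns $i_u$ and $o_u$, for the point at which it is evaluated and for its value there. We require $i_s=i_t$ and $o_s\ne o_t$, together with the following:
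\begin{itemize}
\item if $u=e$, then $o_u=i_u$;
\item if $u=vw$, then $i_w=i_u$, $i_v=o_w$ and $o_u=o_v$;
\item if $u=v\jn w$ or $u=v\mt w$, then $i_v=i_w=i_u$, and $o_u$ is respectively the maximum or the minimum of $o_v$ and $o_w$;
\item if $u=x^{(k)}$, then $g_x^{(k)}(i_u)=o_u$, written out by means of \eqref{eq:shift}.
\end{itemize}
Regard each expression $g_x(\tau)$ that appears as a new unknown, and add the condition $\tau\le\tau'\Rightarrow g_x(\tau)\le g_x(\tau')$ for every two such expressions with the same $x$.

Every finite order-preserving partial map on $\Z$ extends to an element of $\m F(\Z)$. So the system has an integer solution iff $s=t$ fails in $\m F(\Z)$. The system is a Boolean combination of linear inequalities of polynomial size, and solvability of such systems is in NP \cite{Pap}.
\end{proof}

\subsection{The commutative case}

A commutative residuated lattice is semilinear iff it satisfies $e\le x\ld y\jn y\ld x$ and $\n(x\jn y)=\n(x)\jn\n(y)$ \cite{HRT}. We can replace this pair of identities by \eqref{M}.

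\begin{thm}\label{commutative}
For a commutative residuated lattice $\m A$ the following are equivalent.
\begin{enumerate}
\item $\m A$ is semilinear.
\item $\m A$ satisfies \eqref{M}.
\item $\m A$ satisfies \eqref{J} and \eqref{P}.
\end{enumerate}
If $\m A$ is involutive, these are also equivalent to \eqref{P}. A subset of the conditions \eqref{J}, \eqref{M}, \eqref{P} implies distributivity in all commutative residuated lattices iff it contains \eqref{M} or both \eqref{J} and \eqref{P}.
\end{thm}

\begin{proof}
All three conditions hold in totally ordered algebras, so (1) implies (2) and (3). Each of (2) and (3) implies left prelinearity and distributivity, by cases (c) and (a) of Theorem~\ref{main}. Both identities of \cite{HRT} then hold, which gives (1). The involutive case follows in the same way from Theorem~\ref{pregroups}. Examples~\ref{pentagon} and~\ref{null} complete the proof of the last claim.
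\end{proof}

Uninorm logic and involutive uninorm logic \cite{MM} are the logics of the bounded pointed commutative semilinear residuated lattices and of the involutive ones among them. By Theorem~\ref{commutative}, the first is obtained from intuitionistic multiplicative-additive linear logic by adding the axiom
\[
((\alpha\mt\beta)\to\gamma)\to((\alpha\to\gamma)\jn(\beta\to\gamma)).
\]
The second is obtained from classical multiplicative-additive linear logic by adding the axiom $((\alpha\cdot\beta)\mt(\alpha\cdot\gamma))\to(\alpha\cdot(\beta\mt\gamma))$.

\section{Twist representation of $\ell$-pregroups}

Now that $\n$ is known to preserve joins, we can carry out for $\ell$-pregroups the kind of representation given in \cite{BGM}. We need a different multiplication on pairs, and an automorphism to account for the two negations.

\subsection{The twist structure}

Let $\m L$ be an integral residuated lattice and $\sigma$ an automorphism of $\m L$. We regard $(\m L,\sigma)$ as an algebra with $\sigma$ and $\sigma^{-1}$ in its signature. Let $\m T(\m L,\sigma)$ be the algebra on $L\times L$ with the lattice operations of $\m L\times\m L^\partial$, where $\m L^\partial$ is the order dual, the constant $(e,e)$, and
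\begin{gather*}
(a,b)^\ell=(\sigma(b),a),\qquad (a,b)^r=(b,\sigma^{-1}(a)),\\
(a,b)\cdot(c,d)=\big(\sigma(b)\ld(ac\rd d),\ c\ld(db\rd\sigma^{-1}(a))\big).
\end{gather*}
We also define
\[
\mathrm{Tw}(\m L,\sigma)=\{(a,b)\in L\times L: a\jn b=e=a\jn\sigma(b)\}.
\]
For an $\ell$-pregroup $\m P$ we take $\sigma(x)=x^{\ell\ell}$. This is an automorphism of $\m P$, so it restricts to an automorphism of $\m P_\n$.

\begin{thm}\label{representation}
Let $\m P$ be an $\ell$-pregroup. The map $\phi(x)=(\n(x),\n(x^r))$ is an embedding of $\m P$ into $\m T(\m P_\n,\sigma)$ with image $\mathrm{Tw}(\m P_\n,\sigma)$. Its inverse on this image is $(a,b)\mapsto ab^\ell$.
\end{thm}

\begin{proof}
By Theorem~\ref{pregroups}, $\n$ is a lattice homomorphism, and hence so is $\phi$. Clearly $\phi(e)=(e,e)$. Let $\phi(x)=(a,b)$. Since $x^\ell=\sigma(x^r)$ and $x^{rr}=\sigma^{-1}(x)$, we have
\[
\phi(x^\ell)=(\sigma(b),a)\quad\text{and}\quad\phi(x^r)=(b,\sigma^{-1}(a)).
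\]
Applying \eqref{S} to $x$ and to $x^\ell$ shows that $(a,b)\in\mathrm{Tw}(\m P_\n,\sigma)$. Moreover $b^\ell=x\jn e$, so Lemma~\ref{FQ}(1) gives $x=b^\ell a=ab^\ell$. In particular $\phi$ is injective.

Next let $\phi(y)=(c,d)$. As $b^\ell=\sigma(b)^r$, we have
\[
xy=b^\ell acd^\ell=\sigma(b)\ld(ac\rd d)
\]
in $\m P$. If $u\le e$, then $e\le u\ld e$, so $\n(u\ld z)=\n(u\ld\n(z))$ for all $z$. Therefore
\[
\n(xy)=\sigma(b)\ld_\n(ac\rd_\n d).
\]
The same formula, applied to $(xy)^r=y^rx^r$, gives $\n((xy)^r)=c\ld_\n(db\rd_\n\sigma^{-1}(a))$. Thus $\phi$ preserves multiplication.

Finally let $(a,b)\in\mathrm{Tw}(\m P_\n,\sigma)$ be arbitrary, and put $h=b^\ell$ and $x=ah$. Then $a\le e\le h$, so $a\le\n(x)$ and $x\jn e\le h$. By assumption $a\jn h^r=e=a\jn h^\ell$, and hence
\[
\n(x)=\n(x)(a\jn h^r)\le a\jn ahh^r=a,\qquad h=(a\jn h^\ell)h\le x\jn e.
\]
So $\n(x)=a$ and $\n(x^r)=(x\jn e)^r=h^r=b$, that is, $\phi(x)=(a,b)$.
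\end{proof}

\subsection{A categorical equivalence}

Let $\mathcal{NC}$ be the class of algebras isomorphic to $(\m P_\n,\sigma)$ for some $\ell$-pregroup $\m P$. We view $\mathcal{LP}$ and $\mathcal{NC}$ as categories with homomorphisms as morphisms.

\begin{thm}
The class $\mathcal{NC}$ is a finitely based variety. The functor that sends $\m P$ to $(\m P_\n,\sigma)$, and acts on morphisms by restriction, is an equivalence between $\mathcal{LP}$ and $\mathcal{NC}$.
\end{thm}

\begin{proof}
The functor is essentially surjective by definition. It is faithful because every element of $\m P$ has the form $ab^\ell$ with $a,b\le e$. To see that it is full, let $g\colon(\m P_\n,\sigma)\to(\m Q_\n,\sigma)$ be a homomorphism. The map $(a,b)\mapsto(g(a),g(b))$ is a homomorphism from $\m T(\m P_\n,\sigma)$ to $\m T(\m Q_\n,\sigma)$ that sends $\mathrm{Tw}(\m P_\n,\sigma)$ into $\mathrm{Tw}(\m Q_\n,\sigma)$. By Theorem~\ref{representation} it induces a homomorphism from $\m P$ to $\m Q$. This extends $g$, since $\phi(a)=(a,e)$ for $a\le e$.

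For the first claim, let $(\m L,\sigma)$ be an integral residuated lattice with an automorphism, and define $\pi\colon L\times L\to L\times L$ by
\[
\pi(a,b)=(a\rd b,\ b\rd\sigma^{-1}(a)).
\]
Consider the following two conditions:
\begin{enumerate}
\item[(i)] every basic operation of $\m T(\m L,\sigma)$, when applied to values of $\pi$, yields a fixed point of $\pi$;
\item[(ii)] the identities of a fixed finite basis of $\mathcal{LP}$ hold in $\m T(\m L,\sigma)$ when their variables range over the values of $\pi$.
\end{enumerate}
The coordinates of $\pi$ and of the basic operations are terms. So (i) and (ii) amount to finitely many identities in $(\m L,\sigma)$. We show that they define $\mathcal{NC}$.

In $(\m P_\n,\sigma)$ we have $\pi(a,b)=(\n(ab^\ell),\n(ba^r))=\phi(ab^\ell)$. By Theorem~\ref{representation}, $\pi$ is a retraction onto $\phi[P]$, and both conditions hold.

Conversely, (i) and (ii) imply that the image of $\pi$ is a subalgebra $\m P$ of $\m T(\m L,\sigma)$ and is an $\ell$-pregroup. We have $\pi(a,e)=(a,e)$, and $(a,b)\le(e,e)$ iff $b=e$. So $a\mapsto(a,e)$ is a lattice isomorphism from $\m L$ onto $\m P_\n$ that preserves the unit. The definition of the operations gives
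\begin{align*}
(a,e)(c,e)&=(ac,e), & (a,e)^{\ell\ell}&=(\sigma(a),e),\\
\n\big((a,e)^r(c,e)\big)&=(a\ld c,e), & \n\big((c,e)(a,e)^\ell\big)&=(c\rd a,e).
\end{align*}
Hence $(\m L,\sigma)\cong(\m P_\n,\sigma)$.
\end{proof}

\end{document}
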